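\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\One}{\boldsymbol{1}}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Jump}{\mathcal{J}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erfc}{\operatorname{erfc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Sharp limit theorems for a Hilbertian norm for perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $H^{1/2}$ norm of a smoothed indicator function, suitably
normalized, converges to the perimeter for every set of finite measure. We
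determine exactly under which moduli of continuity, and along which sequences
of scales, the logarithmic normalization of Figalli and Jerison detects finite
perimeter. For functions, we prove convergence to the quadratic jump integral
under an optimal condition on the level sets, which requires neither
boundedness nor bounded variation.
\end{abstract}

\maketitle

Let $\gamma$ be the standard Gaussian on $\R^n$, let
$\gamma_\eps(x)=\eps^{-n}\gamma(x/\eps)$, and write
\[
  \En_u(\eps)=\|\gamma_\eps\ast u\|_{H^{1/2}}^2,\qquad \En_E=\En_{\One_E}.
\]
Figalli and Jerison~\cite{FJ} found that for a bounded set of finite perimeter,
$\En_E(\eps)/|\log\eps|$ is asymptotically comparable to $P(E)$.
Hern\'andez~\cite{Her} proved that this quotient converges when $P(E)<\infty$,
and that its limit superior is infinite when $P(E)=\infty$. He also built a set
of infinite perimeter for which the limit inferior is zero. For $u\in BV(\R)$ he
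obtained the \emph{jump formula}, which in our normalization reads
\begin{equation}\label{jump}
  \lim_{\eps\to0}\frac{\En_u(\eps)}{|\log\eps|}=\frac{\Jump(u)}{\pi},
  \qquad \Jump(u)=\int_{J_u}|u^+-u^-|^2\,d\Haus .
\end{equation}

Poliakovsky~\cite{Pol1,Pol2} proved \eqref{jump} for
$u\in BV\cap L^\infty(\R^n)$. Hashash and Poliakovsky~\cite{HP2} extended it to
$BV\cap B^{1/q}_{q,\infty}$ with $q>2$. They also showed~\cite{HP1} that for
general Besov functions the jump integral gives only a lower bound for the
corresponding difference quotients. Related formulas for $BV\cap L^\infty$ are
due to Beretti and Gennaioli~\cite{BG} and to Antezana, Levi, Marzo and
Ortega-Cerd\`a~\cite{ALMO}. A version for the heat content goes back to Miranda,
Pallara, Paronetto and Preunkert~\cite{MPPP}.\footnote{That version is quoted
in~\cite{BG} for all $u\in BV\cap L^2$. Theorem~\ref{profile-thm} shows that some
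further hypothesis is needed when $n\ge2$.}

We also mention the $\Gamma$-convergence theorems of Alberti, Bouchitt\'e and
Seppecher~\cite{ABS} and of Savin and Valdinoci~\cite{SV}. There the $H^{1/2}$
energy is divided by the logarithm of the parameter in a double-well penalty.
The lower bound in our first result is a close relative of theirs, although the
proof is different.

\subsection{Summary of Results}
Our first result removes the gap between the upper and lower limits. Let
$d_E(\eps)=\|\gamma_\eps\ast\One_E-\One_E\|_{L^1}$, which is of order $\eps$ when
the perimeter is finite. Theorem~\ref{all-sets-thm} states that for
\emph{every} set with $0<|E|<\infty$,
\[
  \lim_{\eps\to0}\frac{\En_E(\eps)}{|\log d_E(\eps)|}=\frac{P(E)}{\pi}\in(0,\infty].
\]
In particular the original quotient $\En_E(\eps)/|\log\eps|$ converges to
$P(E)/\pi$, finite or not, as soon as $d_E(\eps)=O(\eps^s)$ for some $s>0$. No
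weaker modulus of continuity suffices (Theorem~\ref{modulus-thm}).

We next ask how many scales must be inspected when nothing is known about $E$.
Theorem~\ref{sequence-thm} gives a necessary and sufficient condition on a
sequence $\eps_k\to0$ for the bound $\En_E(\eps_k)=O(|\log\eps_k|)$ to imply
$P(E)<\infty$. Very few scales are needed. The implication holds for
\[
  \eps_{k+1}=\exp(-\eps_k^{-\theta}),\qquad 0<\theta<1,
\]
and it fails for $\theta=1$.

For functions, Theorem~\ref{level-thm} proves \eqref{jump} for all $u\in L^2$
such that
\begin{equation}\label{level-intro}
  \iint_{s<t}\ \inf_{s<\tau<t}P(\{u>\tau\})\,ds\,dt<\infty ,
\end{equation}
and in fact under a weaker hypothesis. For instance, it is enough that
$u|u|\in BV$. By Theorem~\ref{profile-thm}, condition \eqref{level-intro} is the
best possible condition on the perimeters of the level sets. The same theorem
shows that \eqref{jump} fails in $BV\cap B^{1/2}_{2,\infty}$, the endpoint
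excluded in~\cite{HP2}. Within $BV\cap L^2$ we give a necessary and sufficient
condition for \eqref{jump} (Theorem~\ref{bv-thm}), which includes the class
of~\cite{HP2}.

Finally, the theorems of~\cite{Her} on sets say that a $\{0,1\}$-valued function
with finite limit superior automatically satisfies \eqref{jump}. We show that
$\{0,1\}$ can be replaced by a closed set $Z\ni 0$ exactly when $Z$ is porous
(Theorems~\ref{porous-thm} and~\ref{nonporous-thm}).

The counterexamples for functions assume $n\ge2$. Everything else holds in all
dimensions. We do not characterize the functions satisfying \eqref{jump} among
all of $L^2$.

\subsection{A note on organization}
Section~\ref{setup-sec} is used throughout. Sections~\ref{sets-sec}
and~\ref{example-sec} deal with sets. Sections~\ref{functions-sec}
and~\ref{sharp-sec} deal with functions and do not depend on the two sections
before them.

\section{Setup and Basic Identities}\label{setup-sec}

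Functions are real valued, sets are measurable, and inclusions of sets are
understood up to null sets. We take
$\widehat u(\xi)=(2\pi)^{-n/2}\int ue^{-ix\cdot\xi}\,dx$ and
$\|u\|_{H^{1/2}}^2=\int|\xi||\widehat u|^2\,d\xi$, so that
\[
  \En_u(\eps)=\int|\xi|e^{-\eps^2|\xi|^2}|\widehat u(\xi)|^2\,d\xi .
\]
With $\Delta_hu=u(\cdot+h)-u$, define the \emph{heat content}
\[
  \omega_u(r)=\frac12\int\gamma_{\sqrt2r}(h)\,\|\Delta_hu\|_{L^2}^2\,dh,
  \qquad \omega_E=\omega_{\One_E}.
\]
For $u\in L^2$, Plancherel's theorem gives
$\omega_u(r)=\int(1-e^{-r^2|\xi|^2})|\widehat u|^2\,d\xi$. If $u\ne0$, then
$\omega_u$ is smooth, bounded and strictly increasing on $(0,\infty)$, and
$\omega_u(0^+)=0$. The following facts about sets are classical;
see~\cite{MPPP}.

\begin{lemma}\label{heat-lem}
For every set $E$ we have $\omega_E(r)/r\le P(E)/\sqrt\pi$ and
$\lim_{r\to0}\omega_E(r)/r=P(E)/\sqrt\pi$. If $|E|<\infty$, then
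$\omega_E\le d_E\le2\omega_E$ and
\begin{equation}\label{quasi}
  \frac{\omega_E(\rho)}{\rho}\le2\,\frac{\omega_E(r)}{r}\qquad\text{for }r\le\rho.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|\Delta_h\One_E\|_{L^2}^2=\|\Delta_h\One_E\|_{L^1}$. The quotient
$\|\Delta_{rz}\One_E\|_{L^1}/r$ is at most the directional variation
$|D_z\One_E|(\R^n)\in[0,\infty]$ and converges to it as $r\to0$. The Gaussian
average in $z$ of that variation is $\sqrt{2/\pi}\,P(E)$. The first two claims
follow, using Fatou's lemma. Next, $d_E(r)=2\omega_E(r/\sqrt2)$, and
$1-e^{-2x}\le2(1-e^{-x})$. Finally, the triangle inequality gives
$\omega_E(mr)\le m\,\omega_E(r)$ for integers $m\ge 1$, and we take
$m=\lceil\rho/r\rceil$.
\end{proof}

To pass from $\omega=\omega_u$ to $\En_u$ we use the two integrals
\[
  G(\eps)=\int_\eps^\infty\frac{\omega'(r)}{r}\,dr,\qquad
  K(\eps)=\int_\eps^\infty\frac{\omega(r)}{r^2}\,dr=G(\eps)+\frac{\omega(\eps)}{\eps}.
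\]
A similar semigroup representation appears in~\cite[Lemma 2.1]{FJ}.

\begin{lemma}\label{compare-lem}
For $u\in L^2$,
\begin{equation}\label{compare}
  G(\eps)\le\sqrt\pi\,\En_u(\eps)\le G(\eps)+C\,\frac{\omega(\eps)}{\eps},
\end{equation}
\begin{equation}\label{limsup}
  \liminf_{r\to0}\frac{\omega(r)}{r}\le\limsup_{\eps\to0}\frac{K(\eps)}{|\log\eps|}
  \le\sqrt\pi\,\limsup_{\eps\to0}\frac{\En_u(\eps)}{|\log\eps|}.
\end{equation}
\end{lemma}
\begin{proof}
By Fubini's theorem,
$G(\eps)=\sqrt\pi\int|\xi|\erfc(\eps|\xi|)|\widehat u|^2\,d\xi$. Now
\eqref{compare} follows from
\[
  0\le e^{-x^2}-\erfc x\le C\min(x,x^{-1})\le Cx^{-1}(1-e^{-x^2}).
\]
The first inequality in \eqref{limsup} is clear. For the second, note that
$(\eps K)'=G$ and $\eps K(\eps)\to0$. Hence
$K(\eps)=\int_0^1G(t\eps)\,dt\le\sqrt\pi\int_0^1\En_u(t\eps)\,dt$.
\end{proof}

\begin{proposition}\label{transfer}
Let $0\ne u\in L^2$ and suppose that $\omega(r)/r\to\ell\in[0,\infty]$ as
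$r\to0$. Then $\En_u(\eps)/|\log\omega(\eps)|\to\ell/\sqrt\pi$. If $\ell<\infty$,
then also $\En_u(\eps)/|\log\eps|\to\ell/\sqrt\pi$.
\end{proposition}
\begin{proof}
The point is that
\begin{equation}\label{hopital}
  G(\eps)=\int_\eps^\infty\frac{\omega(r)}{r}\,d\log\omega(r),
\end{equation}
where $\log\omega$ is increasing and tends to $-\infty$ at the origin. By
l'H\^opital's rule, $G(\eps)/|\log\omega(\eps)|\to\ell$. If $\ell=\infty$, the
lower bound in \eqref{compare} finishes the proof. If $\ell<\infty$, then
$\sqrt\pi\,\En_u$, $G$ and $K$ differ by bounded amounts, and
$K(\eps)/|\log\eps|\to\ell$.
\end{proof}

\section{Characterizing Sets of Finite Perimeter}\label{sets-sec}

\subsection{A limit for every set}
\begin{theorem}\label{all-sets-thm}
If $E\subset\R^n$ and $0<|E|<\infty$, then
\[
  \lim_{\eps\to0}\frac{\|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2}
  {\big|\log\|\gamma_\eps\ast\One_E-\One_E\|_{L^1}\big|}=\frac{P(E)}{\pi}.
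\]
\end{theorem}
\begin{proof}
By Lemma~\ref{heat-lem}, Proposition~\ref{transfer} applies with
$\ell=P(E)/\sqrt\pi$, and $\log d_E-\log\omega_E$ is bounded.
\end{proof}

The rest of this section determines when the denominator can be replaced by
$|\log\eps|$. Given scales $\eps_k\in(0,\frac12)$ with $\eps_{k+1}\le\eps_k^2$, we
write
\[
  L_k=|\log\eps_k|,\qquad a_k=\frac{\eps_kL_{k+1}}{\sqrt{L_k}} .
\]
All our examples of sets come from the following proposition, which is proved in
Section~\ref{example-sec}.

\begin{proposition}\label{example-prop}
Let $\eps_{k+1}\le\eps_k^2$, and let $g_k\to0$ be positive and nonincreasing.
Suppose that
\begin{enumerate}[(i)]
\item $g_k\log(g_k/g_{k+1})=o(a_k)$;
\item for large $k$, either $g_{k+1}=g_k$ or $g_k-g_{k+1}\ge\eps_k^{1/2}$.
\end{enumerate}
Then there is a bounded set $E\subset\R^n$ with $|E|=1$, $P(E)=\infty$ and
$\En_E(\eps_k)=o(L_k)$. Moreover, for all large $k$ with $g_{k+1}<g_k$ and all
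$r>0$,
\begin{equation}\label{example-modulus}
  \omega_E(r)\le C\big(g_{k+1}+r\,g_k\sqrt{L_k}/\eps_k\big).
\end{equation}
\end{proposition}

\subsection{Moduli of continuity}
\begin{theorem}\label{modulus-thm}
Let $\psi:(0,1]\to(0,\infty)$ be nondecreasing, with $\psi(r)/r$ nonincreasing.
\begin{enumerate}[(a)]
\item If $\psi(r)=O(r^s)$ for some $s>0$, then every set of finite measure with
$d_E=O(\psi)$ satisfies
$\lim_{\eps\to0}\En_E(\eps)/|\log\eps|=P(E)/\pi\in[0,\infty]$.
\item Otherwise there is a bounded set with $d_E=O(\psi)$, $P(E)=\infty$ and
$\liminf_{\eps\to0}\En_E(\eps)/|\log\eps|=0$.
\end{enumerate}
\end{theorem}
Part (a) applies whenever $\One_E\in H^s$ for some $s>0$. Among such sets, the
limit inferior does characterize finite perimeter.

\begin{proof}[Proof using Proposition~\ref{example-prop}]
In case (a), use Proposition~\ref{transfer} if $P(E)<\infty$. If $P(E)=\infty$,
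use Theorem~\ref{all-sets-thm} and $|\log d_E(\eps)|\ge s|\log\eps|-C$.

In case (b) there are $r_j\to0$ with $\psi(r_j)\ge r_j^{1/j}$. The function
$g(r)=\psi(r)/|\log r|$ satisfies $g(r_j)\to0$ and $\log g(r_j)=o(|\log r_j|)$. We
can therefore extract a subsequence $\eps_k$ inductively so that $g_k=g(\eps_k)$
satisfies
\[
  \eps_{k+1}\le\eps_k^2,\qquad g_{k+1}\le g_k/2,\qquad \log(1/g_{k+1})\le a_k/k .
\]
Then (i) and (ii) hold, and the proposition gives a set $E$. For large $k$ and
$\eps_{k+1}\le r\le\eps_k$, the bound \eqref{example-modulus} yields
$\omega_E(r)\le C\big(\psi(\eps_{k+1})+r\psi(\eps_k)/\eps_k\big)\le2C\psi(r)$.
\end{proof}

\subsection{Sequences of scales}
\begin{theorem}\label{sequence-thm}
Let $\eps_{k+1}\le\eps_k^2$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some set of finite measure and infinite perimeter has
$\En_E(\eps_k)=O(L_k)$.
\item Some bounded set of infinite perimeter has $\En_E(\eps_k)=o(L_k)$.
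\item There is a positive nonincreasing sequence $\delta_k\to0$ with
\[
  \log\delta_k=o(L_k)\qquad\text{and}\qquad
  \delta_k\log\frac{\delta_k}{\delta_{k+1}}=O(a_k).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $\eps_{k+1}\le\eps_k^2$ loses nothing. Given a set of scales $S$
accumulating at $0$, take the smallest point of $\overline S$ in each block
$2^j\le|\log\eps|\le2^{j+1}$ that it meets. In each run of consecutive such
blocks keep every other point, including the last one if the run is finite. The
resulting sequence satisfies $\eps_{k+1}\le\eps_k^2$, and each small $\eps\in S$
has $|\log\eps|\le L_k\le4|\log\eps|$ for some $k$. Since $\En_E$ is continuous
and monotone, (a) and (b) mean the same for $S$ as for the sequence.
\end{remark}

\begin{proof}[Proof using Proposition~\ref{example-prop}]
Clearly (b) implies (a). Below, $k$ is always large.

\medskip\noindent\emph{Step 1: (a) implies (c).}
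Suppose that $\En_E(\eps_k)\le AL_k$, write $\omega=\omega_E$, and put
\[
  R_k=\frac{\sqrt{L_k}}{2\eps_k},\qquad
  \delta_k=\int_{|\xi|>R_k}|\widehat{\One_E}|^2\,d\xi .
\]
Then $L_{k+1}/R_k=2a_k$ and $\eps_k^{3/2}\le1/R_k\le\eps_k$. Since
$e^{-\eps_k^2R_k^2}=\eps_k^{1/4}$,
\begin{equation}\label{lowfreq}
  \int_{|\xi|\le R_k}|\xi||\widehat{\One_E}|^2\,d\xi\le AL_k\eps_k^{-1/4}.
\end{equation}
Using $1-e^{-x^2}\le x$, we get $\omega(\eps_k)\le\delta_k+AL_k\eps_k^{3/4}$. On
the other hand, $\log\omega(\eps_k)=o(L_k)$ by Theorem~\ref{all-sets-thm},
because $P(E)=\infty$. Therefore
\[
  \tfrac12\omega(\eps_k)\le\delta_k\le2\omega(1/R_k)\le2\omega(\eps_k),
\]
and in particular $\log\delta_k=o(L_k)$.

If $\delta_k\ge16\delta_{k+1}$, then \eqref{compare}, \eqref{hopital} and
\eqref{quasi} give
\[
  \sqrt\pi AL_{k+1}\ge\int_{\eps_{k+1}}^{1/R_k}\frac{\omega(r)}{r}\,d\log\omega(r)
  \ge\frac{R_k\,\omega(1/R_k)}{2}\log\frac{\omega(1/R_k)}{\omega(\eps_{k+1})}
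  \ge\frac{R_k\delta_k}{8}\log\frac{\delta_k}{\delta_{k+1}} .
\]
If $\delta_k<16\delta_{k+1}$, then
$\delta_k\log(\delta_k/\delta_{k+1})\le16(\delta_k-\delta_{k+1})$. Split the
annulus $R_k<|\xi|\le R_{k+1}$ at $|\xi|=1/\eps_{k+1}$ and use \eqref{lowfreq} on
the outer part. This gives
\[
  \delta_k-\delta_{k+1}\le\frac{e\,\En_E(\eps_{k+1})}{R_k}+AL_{k+1}\eps_{k+1}^{3/4}
  \le(e+1)A\,\frac{L_{k+1}}{R_k}.
\]
In both cases $\delta_k\log(\delta_k/\delta_{k+1})\le Ca_k$.

\medskip\noindent\emph{Step 2: (c) implies (b).}
The sequence $\eta_k=\delta_k^2$ satisfies $\log\eta_k=o(L_k)$ and
$\eta_k\log(\eta_k/\eta_{k+1})=o(a_k)$. Let $d_j=\eta_j-\eta_{j+1}$, and let $g_k$
be the sum of those $d_j$, $j\ge k$, for which $d_j\ge\eps_j^{1/2}$. Then (ii)
holds. Also $0\le\eta_k-g_k\le2\eps_k^{1/2}$, so $\eta_k/2\le g_k\le\eta_k$. Hence
\[
  g_k\log\frac{g_k}{g_{k+1}}\le\eta_k\log\Big(1+\frac{2d_k}{\eta_{k+1}}\Big)
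  \le2\eta_k\log\frac{\eta_k}{\eta_{k+1}}=o(a_k),
\]
which is (i). Now apply Proposition~\ref{example-prop}.
\end{proof}

\begin{corollary}
Let $\eps_{k+1}\le\eps_k^2$. If $\eps_{k+1}\ge\exp(-\eps_k^{-\theta})$ for some
$\theta<1$ and all large $k$, then
$\lim_k\En_E(\eps_k)/L_k=P(E)/\pi$ when $P(E)<\infty$, and
$\sup_k\En_E(\eps_k)/L_k=\infty$ when $P(E)=\infty$, for every set of finite
measure. If instead $\eps_{k+1}\le\exp(-1/\eps_k)$ for all large $k$, then some
bounded set of infinite perimeter has $\En_E(\eps_k)/L_k\to0$.
\end{corollary}
\begin{proof}
The statement for finite perimeter is contained in Theorem~\ref{modulus-thm}. In
the first case $a_k\le\eps_k^{1-\theta}$. Since
$\delta_k-\delta_{k+1}\le\delta_k\log(\delta_k/\delta_{k+1})$, a sequence as in
(c) would satisfy $\delta_k\le C\sum_{j\ge k}a_j\le C\eps_k^{1-\theta}$,
contradicting $\log\delta_k=o(L_k)$. In the second case $L_{k+1}\ge e^{L_k}$, so
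$\log L_{k+1}\le L_k\eps_kL_{k+1}$, and (c) holds with $\delta_k=L_k^{-2}$.
\end{proof}

\section{Examples with infinite perimeter}\label{example-sec}

This section proves Proposition~\ref{example-prop}. We follow the plan
of~\cite[Section 2]{Her}, in which a function with values in $[0,1]$ is
repeatedly replaced by an oscillating one that is closer to an indicator and
looks the same after smoothing. To reach the exact threshold we must hide the
oscillation at the lowest possible frequency. We do this by matching about
$|\log\eps|$ moments on short intervals, rather than only the average.

\subsection{Reduction to one step}
\begin{definition}
A \emph{profile} is a pair $(v,U)$. Here $v:\R\to[0,1]$ has compact support and
finite variation, and $U$ is a finite union of compact intervals, possibly
points. On each component of $\R\setminus U$, either $v=0$ a.e.\ or $v=1$ a.e.
The \emph{complexity} of the profile is the larger of $\Var v$ and the number of
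components of $U$.
\end{definition}

\begin{lemma}\label{step-lem}
Let $\eps$ be smaller than an absolute constant and let $L=|\log\eps|$. Let
$0<g'<g\le1$ with $d:=g-g'\ge\eps^{1/2}$. Let $(v,U)$ be a profile of complexity
at most $\eps^{-1/4}$ with $|U|\le g$. Then there is a profile $(v',U')$ of
complexity at most $M:=C_0d\sqrt L/\eps$ such that
\[
  |U'|\le g',\qquad U'\subset U+[-d,d],\qquad \int v'=\int v,\qquad
  \|v'-v\|_{L^1}\le3d,
\]
\begin{align}
  \|v'\|_{H^{1/2}}&\le\|v\|_{H^{1/2}}
  +C\Big(\frac{\sqrt L}{\eps}\,g\log\frac{g}{g'}\Big)^{1/2},\label{cost}\\
  \|\gamma_\sigma\ast v'\|_{H^{1/2}}&\le\|\gamma_\sigma\ast v\|_{H^{1/2}}+\eps
  \qquad\text{for all }\sigma\ge\eps.\label{hidden}
\end{align}
The constants $C_0$ and $C$ are absolute.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{example-prop} using Lemma~\ref{step-lem}]
First let $n=1$. Write $\rho_w=\frac1{2w}\One_{[-w,w]}$. Start at a large index
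$k_0$ with $v_{k_0}=\rho_w\ast\One_{[0,1]}$ and
$U_{k_0}=\{0,1\}+[-w,w]$, where $4w=g_{k_0}$. If $g_{k+1}=g_k$, keep the same
profile. Otherwise obtain $(v_{k+1},U_{k+1})$ from the lemma with
$(\eps,g,g')=(\eps_k,g_k,g_{k+1})$. Since $d\le g\log(g/g')$, assumption (i) shows
that the new complexity is $o(L_{k+1})$. It is thus at most $\eps_{k+1}^{-1/4}$ if
$k_0$ is large, and the induction continues.

The $v_k$ have uniformly bounded supports and integral $1$. They converge in
$L^1$, hence in $L^2$. Since $|U_k|\to0$, the limit is an indicator $\One_E$, and
$\|\One_E-v_k\|_{L^1}\le3g_k$. By \eqref{cost}, (i) and $L_{j+1}\ge2L_j$,
\[
  \|v_k\|_{H^{1/2}}\le\|v_{k_0}\|_{H^{1/2}}+\sum_{j=k_0}^{k-1}o\big(\sqrt{L_{j+1}}\big)
  =o\big(\sqrt{L_k}\big).
\]
Applying \eqref{hidden} with $\sigma=\eps_k$ at all the later steps, we get
\[
  \En_E(\eps_k)^{1/2}\le\|v_k\|_{H^{1/2}}+\sum_{j\ge k}\eps_j=o\big(\sqrt{L_k}\big).
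\]
The bound \eqref{example-modulus} follows from
$\|\Delta_h\One_E\|_{L^1}\le6g_{k+1}+|h|\Var v_{k+1}$.

For $n>1$ take the product $E^n$, as in~\cite{Her}. From $|\xi|\le\sum|\xi_i|$ and
$|E|=1$ we get $\En_{E^n}\le n\En_E$ and
$\omega_{E^n}=1-(1-\omega_E)^n\le n\omega_E$. In every dimension the perimeter is
infinite, since otherwise $\En(\eps_k)/L_k$ would have a positive limit by
Lemma~\ref{heat-lem} and Proposition~\ref{transfer}.
\end{proof}

\subsection{Matching moments}
We need a classical fact from the Markov moment problem~\cite{KN}.

\begin{lemma}\label{markov}
Let $I$ be a compact interval, $v:I\to[0,1]$ measurable, and $N\ge1$. There is a
set $F\subset I$, whose indicator has at most $N$ jumps inside $I$, such that
$\int_Ix^j(\One_F-v)\,dx=0$ for $0\le j<N$.
\end{lemma}
\begin{proof}
The vectors $(\int_Ix^j\phi)_{0\le j\le N}$ with $0\le\phi\le1$ form a compact
convex set. Start from the vector of $v$ and increase the last coordinate as far
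as possible. We reach a boundary point, represented by some $\phi$. A supporting
hyperplane there gives a nonzero polynomial $q$ of degree at most $N$ such that
$\phi$ maximizes $\int_Iq\phi$. Hence $\phi=\One_{\{q>0\}}$ a.e.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step-lem}]
Let $N=\lceil4L\rceil$ and $\ell=\eps\sqrt N/e$. Choose $x_0$ so that
$W=U\cap(-\infty,x_0]$ has measure $\min(|U|,2d)$. Cut $W$ into at most
$2d/\ell+\eps^{-1/4}\le3d/\ell$ intervals of length at most $\ell$. On each of
them replace $v$ by the indicator from Lemma~\ref{markov}, and call the result
$\tilde v$.

Let $U_0$ consist of $\overline{U\setminus W}$, the endpoints of the short
intervals, and the jumps inside them. Then $(\tilde v,U_0)$ is a profile with
$|U_0|\le(g-2d)_+$. Its complexity is at most $\eps^{-1/4}+3(N+2)d/\ell$, which is
at most $M$ for a suitable $C_0$. Put
\[
  w=\frac{\min(g',d)}{2M},\qquad v'=\rho_w\ast\tilde v,\qquad U'=U_0+[-w,w].
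\]
This is a profile of complexity at most $M$, with $\int v'=\int v$ and
$U'\subset U+[-d,d]$. Moreover $|U'|\le(g-2d)_++\min(g',d)=g'$ and
$\|v'-v\|_{L^1}\le2d+wM\le3d$.

Let $f=\tilde v-v$. Convolution with $\rho_w$ does not increase the $H^{1/2}$
norm. So it remains to bound $\gamma_\sigma\ast f$ for \eqref{hidden} and
$\rho_w\ast f$ for \eqref{cost}.

We have $|f|\le1$, and $f$ has $N$ vanishing moments on each short interval.
Taylor's formula on each interval and $|W|\le1$ give
$|\widehat f(\xi)|\le(\ell|\xi|)^N/N!$. For $\sigma\ge\eps$, using
$N!\ge(N/e)^N$,
\[
  \|\gamma_\sigma\ast f\|_{H^{1/2}}^2
  \le\frac{\ell^{2N}}{(N!)^2}\int_{\R}|\xi|^{2N+1}e^{-\sigma^2\xi^2}d\xi
  =\frac{(\ell/\sigma)^{2N}}{N!\,\sigma^2}\le\frac{e^{-N}}{\eps^2}\le\eps^2 .
\]

Next, $\Var f\le2M$ and $|W|\le2d$, so $\|\Delta_hf\|_{L^2}^2\le\min(4M|h|,8d)$.
The derivative of $\rho_w\ast f$ is a translate of $\Delta_{2w}f/(2w)$. Therefore
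\[
  \|\Delta_h(\rho_w\ast f)\|_{L^2}^2\le\min\big(2Mh^2/w,\ 4M|h|,\ 8d\big).
\]
Integrating against $dh/h^2$, and splitting at $|h|=w$ and $|h|=d/M\ge 2w$, we get
\[
  \|\rho_w\ast f\|_{H^{1/2}}^2\le CM\log\frac{d}{Mw}
  =C\,C_0\frac{\sqrt L}{\eps}\,d\log\frac{2d}{\min(g',d)} .
\]
Finally $d\log\big(2d/\min(g',d)\big)\le2g\log(g/g')$. If $d\le g'$, this follows
from $d\le g\log(g/g')$. If $d>g'$, it follows from $2d/g'\le(g/g')^2$.
\end{proof}

\section{The Jump Formula for Functions}\label{functions-sec}

We say that $x\in J_u$ if, as $r\to0$, the functions $y\mapsto u(x+ry)$ converge
locally in measure to a function that equals $u^+(x)$ on one side of a
hyperplane through $0$ and $u^-(x)$ on the other, where
$-\infty\le u^-<u^+\le\infty$. For $u\in BV$ this agrees with the usual
definition up to an $\Haus$-null set~\cite[Theorem 3.78]{AFP}.

A set $F$ \emph{separates} $(s,t)$ if $\{u>t\}\subset F\subset\{u>s\}$. Define
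\[
  \kappa_u(s,t)=\inf\{P(F):F\text{ separates }(s,t)\},\qquad
  Q(u)=\iint_{s<t}\kappa_u(s,t)\,ds\,dt .
\]
Clearly $\kappa_u(s,t)\le P(\{u>\tau\})$ for $s\le\tau\le t$. When $n=1$,
$\kappa_u$ counts crossings of $[s,t]$, and the next theorem is a relative of
Wiener's theorem on quadratic variation~\cite{Wie}.

\begin{theorem}\label{level-thm}
If $u\in L^2(\R^n)$ and $Q(u)<\infty$, then $\Jump(u)\le2Q(u)$ and \eqref{jump}
holds.
\end{theorem}

\begin{remark}\label{examples-rem}
Put $p(t)=P(\{u>t\})$. Since $\kappa_u(s,t)\le\min(p(s),p(t))$, we have
\[
  Q(u)\le\frac12\Big(\int\sqrt{p(t)}\,dt\Big)^2\qquad\text{and}\qquad
  Q(u)\le\int2|t|\,p(t)\,dt=\big|D(u|u|)\big|(\R^n).
\]
By the coarea formula, either bound covers $BV\cap L^\infty$. Neither requires
$\int p<\infty$.
\end{remark}

The idea is to compute the limit for one pair of levels at a time. For
$B\subset A$ let
\[
  \beta_r(A,B)=\frac1{2r}\int\gamma_{\sqrt2r}(h)\int\Delta_h\One_A\,\Delta_h\One_B\,dx\,dh,
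\]
and write $\beta_r(s,t)=\beta_r(\{u>s\},\{u>t\})$. The product
$\Delta_h\One_A\,\Delta_h\One_B$ equals $1$ if one of $x,x+h$ lies in $B$ and the
other lies outside $A$, and equals $0$ otherwise. So it increases when $B$ grows
or $A$ shrinks. Since $\Delta_hu=\int\Delta_h\One_{\{u>t\}}\,dt$, comparison with
a separating set and Lemma~\ref{heat-lem} give
\begin{equation}\label{layers}
  \frac{\omega_u(r)}{r}=2\iint_{s<t}\beta_r(s,t)\,ds\,dt,\qquad
  0\le\beta_r(s,t)\le\frac{\kappa_u(s,t)}{\sqrt\pi}.
\end{equation}
For fixed $h$ the same comparison gives
\begin{equation}\label{besov}
  \|\Delta_hu\|_{L^2}^2\le2|h|\,Q(u).
\end{equation}

\begin{lemma}\label{pair-lem}
Suppose that $\kappa_u(s,t)<\infty$ for all $s<t$, and let
\[
  j(s,t)=\Haus\{x\in J_u:u^-(x)<s,\ t<u^+(x)\}.
\]
Then $\Jump(u)=2\iint_{s<t}j$, and
$\lim_{r\to0}\beta_r(s,t)=j(s,t)/\sqrt\pi$ for almost every pair $s<t$.
\end{lemma}

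\begin{proof}[Proof of Theorem~\ref{level-thm} using Lemma~\ref{pair-lem}]
If $\kappa_u$ were infinite on one interval, it would be infinite on all its
subintervals, and $Q(u)$ would be infinite. So the lemma applies. By
\eqref{layers} and dominated convergence,
$\omega_u(r)/r\to\Jump(u)/\sqrt\pi\le2Q(u)/\sqrt\pi$. Now use
Proposition~\ref{transfer}.
\end{proof}

\subsection{One pair of levels}
We use the theorems of De Giorgi and Federer in the following
form~\cite[Theorems 3.59 and 3.61]{AFP}. If $P(F)<\infty$, then
$P(F)=\Haus(\partial^*F)$, the blow-ups of $F$ at points of $\partial^*F$ converge
to a half-space, and $F$ has density $0$ or $1$ at $\Haus$-almost every other
point. Note that if two nested sets both blow up to half-spaces at a point, then
the half-spaces coincide.

\begin{proof}[Proof of Lemma~\ref{pair-lem}]
\emph{Step 1: Two sets.}
Let $B\subset A$ have finite perimeter. By the facts just recalled,
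$\partial^*(A\setminus B)$ is the symmetric difference of $\partial^*A$ and
$\partial^*B$, up to an $\Haus$-null set. Polarization and Lemma~\ref{heat-lem}
then give
\begin{equation}\label{two-sets}
  \beta_r(A,B)=\frac{\omega_A(r)+\omega_B(r)-\omega_{A\setminus B}(r)}{2r}
  \longrightarrow\frac{\Haus(\partial^*A\cap\partial^*B)}{\sqrt\pi}.
\end{equation}
This is a case of the jump product of~\cite{MPPP,BG}.

\medskip\noindent\emph{Step 2: Blow-ups of $u$.}
Fix an integer $m\ge1$. For each integer $i$ choose a set $F_i$ of finite
perimeter separating $(\frac im,\frac{i+1}m)$. These sets decrease with $i$. The
function $u_m$ equal to $i/m$ on $F_{i-1}\setminus F_i$ satisfies
$|u-u_m|\le1/m$, and $\arctan u_m=-\frac\pi2+\sum_ic_i\One_{F_i}$ with summable
$c_i>0$. Hence at $\Haus$-almost every point, the blow-ups of $\arctan u_m$
converge in $L^1_{loc}$ to a function that is constant on each side of a
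hyperplane through $0$. The class of such functions is closed in $L^1_{loc}$.
Letting $m\to\infty$, the same conclusion holds for $\arctan u$. So
$\Haus$-almost every point is either a jump point of $u$ or a point where the
blow-up is constant.

Suppose that $F$ has finite perimeter and separates $(s,t)$. At a jump point with
$u^-<s$ and $t<u^+$, the set $F$ blows up to a half-space. Hence
$j(s,t)\le P(F)<\infty$, and $\Haus$ is $\sigma$-finite on $J_u$. Tonelli's theorem
gives $\Jump(u)=2\iint_{s<t}j$.

Now let $s_1<s_2<t_1<t_2$, and let $A$ and $B$ be sets of finite perimeter
separating $(s_1,s_2)$ and $(t_1,t_2)$. Up to $\Haus$-null sets,
\begin{equation}\label{sandwich}
  \{x\in J_u:u^-<s_1,\ t_2<u^+\}\subset\partial^*A\cap\partial^*B
  \subset\{x\in J_u:u^-\le s_2,\ t_1\le u^+\}.
\end{equation}
The first inclusion was just observed. For the second, at a point of
$\partial^*A\cap\partial^*B$ both sets blow up to the same half-space. The blow-up
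of $u$ is then at least $t_1$ on it and at most $s_2$ off it.

\medskip\noindent\emph{Step 3: Conclusion.}
Fix $s<t$ and a small $\eta>0$. If $A$ and $B$ separate $(s-\eta,s)$ and
$(t,t+\eta)$, then $\beta_r(s,t)\ge\beta_r(A,B)$. If they separate $(s,s+\eta)$ and
$(t-\eta,t)$, then $\beta_r(s,t)\le\beta_r(A,B)$. Apply \eqref{two-sets} and
\eqref{sandwich} and let $\eta\to0$. Since $j$ is finite, we obtain
\[
  j(s,t)\le\sqrt\pi\liminf_{r\to0}\beta_r(s,t)\le\sqrt\pi\limsup_{r\to0}\beta_r(s,t)
  \le\Haus\{x\in J_u:u^-\le s,\ t\le u^+\}.
\]
By $\sigma$-finiteness, the two ends agree when $s$ and $t$ avoid a countable
set.
\end{proof}

\subsection{Unbounded functions of bounded variation}
\begin{theorem}\label{bv-thm}
Let $u\in BV\cap L^2(\R^n)$. Then \eqref{jump} holds with $\Jump(u)<\infty$ if and
only if
\begin{equation}\label{tight}
  \lim_{M\to\infty}\limsup_{\eps\to0}\frac1{|\log\eps|}
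  \iint_{\substack{|x-y|>\eps\\|u(x)-u(y)|>M}}
  \frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,dx\,dy=0 .
\end{equation}
\end{theorem}
If $\|\Delta_hu\|_{L^q}^q\le C|h|$ for some $q>2$, the limit superior in
\eqref{tight} is $O(M^{2-q})$. This recovers the quadratic case of the theorem
in~\cite{HP2}.

\begin{proof}
Let $\tau_M(h)=\int(|\Delta_hu|-M)_+^2\,dx$ and
\[
  A_M(\eps)=\frac12\int_\eps^\infty\!\!\int\gamma_{\sqrt2r}(h)\,\tau_M(h)\,dh\,\frac{dr}{r^2}
  \simeq\int\frac{\tau_M(h)}{\max(|h|,\eps)^{n+1}}\,dh .
\]
Set $\alpha_M=\limsup_{\eps\to0}A_M(\eps)/|\log\eps|$. For $|h|<\eps$, average the
inequality $\tau_{2M}(h)\le2\tau_M(k)+2\tau_M(h-k)$ over $2\eps<|k|<3\eps$. This
gives
\[
  c\,A_{2M}(\eps)\le\int_{|h|>\eps}\frac{\tau_M(h)}{|h|^{n+1}}\,dh\le C A_M(\eps).
\]
Since $(t-M)_+^2\le t^2\One_{t>M}\le4(t-M/2)_+^2$, condition \eqref{tight} is
equivalent to $\alpha_M\to0$.

We have $\kappa_u(s,t)\le\frac1{t-s}\int_s^tP(\{u>\tau\})\,d\tau$. By the coarea
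formula, $\kappa_u$ is finite everywhere and
$\iint_{0<t-s\le M}\kappa_u\le M|Du|(\R^n)$. Split the integral in \eqref{layers}
at $t-s=M$. The part $t-s>M$ contributes exactly $A_M(\eps)$ to $K(\eps)$. To the
other part we apply Lemma~\ref{pair-lem} and dominated convergence. Thus
\[
  \frac{K(\eps)}{|\log\eps|}=\frac{\Jump_M}{\sqrt\pi}+\frac{A_M(\eps)}{|\log\eps|}+o(1),
  \qquad\Jump_M=2\iint_{0<t-s\le M}j<\infty,
\]
and $\Jump_M\uparrow\Jump(u)$ as $M\to\infty$.

If \eqref{jump} holds with $\Jump(u)<\infty$, then \eqref{limsup} gives
$\alpha_M\le(\Jump(u)-\Jump_M)/\sqrt\pi\to0$. Conversely, suppose that
$\alpha_M\to0$. The last display shows that $\Jump(u)<\infty$ and
$K(\eps)/|\log\eps|\to\Jump(u)/\sqrt\pi$. Then
$\omega_u(\eps)/\eps\le2\big(K(\eps)-K(2\eps)\big)=o(|\log\eps|)$, and \eqref{jump}
follows from \eqref{compare}.
\end{proof}

\subsection{Functions with restricted values}
A closed set $Z\subset\R$ is \emph{porous} if there is $c>0$ such that every
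bounded interval $I$ contains an interval of length $c|I|$ disjoint from $Z$.
Finite sets and the ternary Cantor set are examples.

\begin{theorem}\label{porous-thm}
Let $Z$ be porous, and let $u\in L^2(\R^n)$ take values in $Z$. If
$\limsup_{\eps\to0}\En_u(\eps)/|\log\eps|<\infty$, then $Q(u)<\infty$ and
\eqref{jump} holds.
\end{theorem}
\begin{proof}
On each component $\Gamma$ of $\R\setminus Z$, the set $\{u>\tau\}$ does not
depend on $\tau\in\Gamma$. Call it $F_\Gamma$. If $\Gamma$ is unbounded, then
$P(F_\Gamma)=0$. The sums below run over the bounded components. Keeping in
\eqref{layers} only the pairs $s<t$ in a common component, we get
$\omega_u\ge\sum_\Gamma|\Gamma|^2\omega_{F_\Gamma}$. By Lemma~\ref{heat-lem},
Fatou's lemma and \eqref{limsup}, $\sum_\Gamma|\Gamma|^2P(F_\Gamma)<\infty$.

Every interval $(s,t)$ meets a component $\Gamma$ with $|\Gamma|\ge c(t-s)$, and
then $\kappa_u(s,t)\le P(F_\Gamma)$. The pairs $(s,t)$ assigned in this way to a
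given $\Gamma$ have area at most $c^{-1}(1+c^{-1})|\Gamma|^2$. Hence
$Q(u)<\infty$, and Theorem~\ref{level-thm} applies.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp-sec}

In this section $n\ge2$. Write $[f]_h=|h|^{-1/2}\|\Delta_hf\|_{L^2}$, so that
$f\in L^2$ lies in $B^{1/2}_{2,\infty}$ when $\sup_h[f]_h<\infty$. For such $f$ we
have $\omega_f(r)=O(r)$, and so $\En_f(\eps)=O(|\log\eps|)$ by \eqref{compare}.

\begin{theorem}\label{profile-thm}
Let $p:(0,\infty)\to(0,\infty]$ be bounded away from $0$ on every bounded
interval. The formula \eqref{jump} holds for all nonnegative $u\in L^2(\R^n)$ with
$P(\{u>t\})\le p(t)$ for all $t>0$ if and only if
\begin{equation}\label{p-cond}
  \iint_{0<s<t}\ \inf_{s<\tau<t}p(\tau)\,ds\,dt<\infty .
\end{equation}
If \eqref{p-cond} fails, one such $u$ has bounded support, lies in
$B^{1/2}_{2,\infty}$, has no jump points, and satisfies
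$\limsup_{\eps\to0}\En_u(\eps)/|\log\eps|>0$.
\end{theorem}
The choice $p(t)=(1+t)^{-2}$ gives a counterexample to \eqref{jump} in
$BV\cap B^{1/2}_{2,\infty}$.

\begin{theorem}\label{nonporous-thm}
If $Z\ni0$ is closed and not porous, there is $u\in B^{1/2}_{2,\infty}(\R^n)$ with
values in $Z$ for which \eqref{jump} fails.
\end{theorem}

\subsection{Steep bumps}
Both examples are sums of bumps that look like jumps over a long range of
scales. Let $\|f\|_\eps=(\pi\En_f(\eps)/|\log\eps|)^{1/2}$. This is a continuous
seminorm on $L^2$, and $\|f\|_\eps\to\Jump(f)^{1/2}$ when $Q(f)<\infty$.

A \emph{shape of height $m$} is a nondecreasing function $\phi$ on $[0,1]$ with
$\phi(0)=0$ and $\phi(1)=m$, which is either linear or a step function with
finitely many jumps, all in $(0,1)$. Let $S(\phi)$ be the sum of the squares of
its jumps. The associated \emph{bump} of width $w<\rho$ on the ball $B_\rho(c)$ is
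\[
  x\mapsto\phi\big(\min\{1,(\rho-|x-c|)_+/w\}\big).
\]

\begin{lemma}\label{bump-lem}
Let $O_i$ be disjoint nonempty open sets, $\lambda_i>0$, and $\phi_i$ shapes of
heights $m_i$, either all linear or all step functions. Suppose that the indices
are partitioned into finite blocks $\Lambda_1,\Lambda_2,\dots$ with
\[
  \sum_{i\in\Lambda_j}\lambda_im_i^2=1,\qquad
  \sum_{i\in\Lambda_j}\lambda_iS(\phi_i)\le\frac{4^{-j}}{100}.
\]
Then there are functions $f_i$, each a sum of bumps of shape $\phi_i$ on finitely
many disjoint closed balls in $O_i$ of total perimeter $\lambda_i$, such that
$f=\sum_if_i$ lies in $B^{1/2}_{2,\infty}$ and
$\limsup_{\eps\to0}\|f\|_\eps\ge\frac12$.
\end{lemma}
\begin{proof}
Write $\Phi_j=\sum_{i\in\Lambda_j}f_i$. Some bounds hold however the balls and
widths are chosen. The level sets of $f_i$ have perimeter at most $\lambda_i$, so
$\|\Delta_hf_i\|_{L^2}^2\le|h|\lambda_im_i^2$. At each point at most two of the
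$\Delta_hf_i$ are nonzero, so $[\Phi_j]_h\le\sqrt2$. Also
$\Jump(\Phi_j)^{1/2}\le2^{-j}/10$. Finally $[\Phi_j]_h\le2^{-j}$ for small $h$,
because $\Phi_j$ is either Lipschitz with compact support or a finite combination
of indicators of balls with disjoint boundaries.

We choose $\Phi_j$, a scale $\eps_j$ and a radius $r_{j+1}$ inductively, starting
from $r_1=1$. Since $n\ge2$, each $O_i$ contains a finite union $V_i$ of disjoint
closed balls with perimeter $\lambda_i$ and arbitrarily small volume. For
$i\in\Lambda_j$ take the volumes so small that, for any width,
\[
  \|\Phi_j\|_{L^2}\le2^{-j},\qquad
  [\Phi_j]_h\le2^{-j}\ \text{ for }|h|\ge r_j,\qquad
  \|\Phi_j\|_{\eps_k}\le2^{-j}/5\ \text{ for }k<j.
\]
The function $\tilde\Phi_j=\sum_{i\in\Lambda_j}m_i\One_{V_i}$ has
$\Jump(\tilde\Phi_j)=1$. By Theorem~\ref{level-thm} there is $\eps_j<2^{-j}$ with
$\|\tilde\Phi_j\|_{\eps_j}>0.9$ and $\sum_{k<j}\|\Phi_k\|_{\eps_j}\le0.2$. As the
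width tends to zero, $\Phi_j\to\tilde\Phi_j$ in $L^2$. Fix it so that
$\|\Phi_j\|_{\eps_j}>0.9$. Then choose $r_{j+1}<r_j$ with $[\Phi_j]_h\le2^{-j}$ for
$|h|\le r_{j+1}$.

For each $h$, all but at most one $j$ satisfy $[\Phi_j]_h\le2^{-j}$. Hence
$[f]_h\le1+\sqrt2$. Also $\|f\|_{\eps_j}\ge0.9-0.2-0.2$ for every $j$.
\end{proof}

\subsection{The two examples}
\begin{proof}[Proof of Theorem~\ref{profile-thm}]
For $u\ge0$ we have $\kappa_u(s,t)=0$ when $s<0$. So \eqref{p-cond} is sufficient
by Theorem~\ref{level-thm}. Suppose that it fails.

\medskip\noindent\emph{Step 1: Intervals of levels.}
For each integer $k$ let $U_k$ be the interior of $\{p>2^k\}$, and give each
component of $U_k$ the weight $2^{k-2}$. The total weight above any $t$ is at most
$p(t)/2$. Since $\inf_{(s,t)}p\le\sum_k2^k\One_{(s,t)\subset U_k}$, the weighted
sum of the squared lengths of the components is infinite. Replace each bounded
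component by its closed middle half. Replace each unbounded component of weight
$\lambda$ by compact subintervals of lengths $2^l$ and weights $2^{-l}\lambda$,
$l\ge1$. We obtain intervals $I_i=[b_i,b_i+m_i]\subset(0,\infty)$ and weights
$\lambda_i$ with
\[
  \sum_{i:\,t\in I_i}\lambda_i\le\frac{p(t)}2\quad\text{for all }t>0,\qquad
  \sum_i\lambda_im_i^2=\infty .
\]
Group the indices into finite blocks $\Lambda_j$ on which the last sum is at least
$1$, and decrease the weights to make it equal to $1$.

\medskip\noindent\emph{Step 2: A background function.}
Choose a finite measure $\nu$ on $(0,\infty)$ that charges every interval and has
an atom at every $b_i$. By the assumption on $p$, we can make its mass on each
$(l,l+1]$ so small that $\rho(t)=\nu((t,\infty))$ satisfies
$P(B_{\rho(t)})\le\min(p(t)/2,e^{-t})$. Let
\[
  u_0(x)=\inf\{t>0:\rho(t)\le|x|\},\qquad\text{so that}\qquad
  \{u_0>t\}=B_{\rho(t)}.
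\]
Since $\rho$ is strictly decreasing, $u_0$ is continuous away from the origin,
where it tends to $\infty$. It equals $b_i$ on an open annulus. It has bounded
support, lies in $L^2$, and has $Q(u_0)<\infty$ by Remark~\ref{examples-rem}. Hence
$u_0\in B^{1/2}_{2,\infty}$ by \eqref{besov}, and $\|u_0\|_\eps\to0$.

\medskip\noindent\emph{Step 3: Adding the bumps.}
Choose $z_j>0$ with $z_{j+1}<z_j/2$ so that the slab $\{z_j<x_n<2z_j\}$ meets the
annuli of all the $b_i$ with $i\in\Lambda_j$. For these $i$, choose disjoint balls
$O_i$ in the slab on which $u_0=b_i$, of total volume at most $2^{-j}z_j^n$. Apply
Lemma~\ref{bump-lem} with linear shapes and set $u=u_0+f$. Then
$u\in B^{1/2}_{2,\infty}$ and $\limsup\|u\|_\eps\ge\frac12$. For $t>0$,
\[
  \{u>t\}=B_{\rho(t)}\cup\bigcup_{i:\,t\in I_i}\{f_i>t-b_i\},
\]
so $P(\{u>t\})\le p(t)$. Finally, $u$ is continuous off the hyperplane
$\{x_n=0\}$, and $\bigcup_iO_i$ has density zero at each point of that hyperplane.
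So $u$ has no jump points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonporous-thm}]
Since $Z$ is not porous, for every $l$ there is an interval each of whose $l$
equal open subintervals meets $Z$. So for each $j$ we can find a finite subset of
$Z$, with endpoints $b_j<b_j+m_j$, whose consecutive points differ by at most
$4^{-j}m_j/100$. Let $\phi_j$ be a step shape such that $b_j+\phi_j$ runs through
this subset, and let $\lambda_j=m_j^{-2}$. Then
$\lambda_jS(\phi_j)\le4^{-j}/100$.

Choose balls $O_j$ with disjoint closures, converging to the origin, so small that
$\sum_j|b_j|P(O_j)^{1/2}\le\frac1{10}$. Then $u_0=\sum_jb_j\One_{O_j}$ lies in
$L^2$, has $Q(u_0)<\infty$ by Remark~\ref{examples-rem}, and has
$\Jump(u_0)\le\frac1{100}$. Apply Lemma~\ref{bump-lem} with $\Lambda_j=\{j\}$ and
set $u=u_0+f$. This function lies in $B^{1/2}_{2,\infty}$ and takes values in $Z$.
Away from the origin it jumps on a locally finite family of disjoint spheres, so
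\[
  \Jump(u)=\Jump(u_0)+\sum_j\Jump(f_j)\le0.02,\qquad\text{whereas}\qquad
  \limsup_{\eps\to0}\|u\|_\eps^2\ge\big(\tfrac12-\tfrac1{10}\big)^2=0.16. \qedhere
\]
\end{proof}

\end{document}
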